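\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\rank}{rank}

\title{The stability manifold of $\bP^1$ from one integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
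We give a short proof of Halpern-Leistner's theorem that modified Bessel
functions define an isomorphism from the complex plane onto
$\Stab(\bP^1)/\bG_a$. The map exists because the integrand of a classical
formula for $K_0$ stays in one quadrant. The same formula shows that one
small disc has bounded preimage. The map is therefore a polynomial, and
its symmetry under $\cO(1)\otimes(-)$ forces the degree to be one.
\end{abstract}

\maketitle

\tableofcontents

Mirror symmetry predicts that solutions of the quantum differential
equation of a variety are the central charges of a family of Bridgeland
stability conditions. For $\bP^1$ the equation is the modified Bessel
equation, and the prediction can be tested on the whole stability manifold.

Okada classified the stability conditions on $\bP^1$ and proved that
$\Stab(\bP^1)/\bG_a$ is abstractly isomorphic to $\bC$ \cite{Okada}. In
his paper on the noncommutative minimal model program, Halpern-Leistner
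proved that the Bessel functions $I_0$ and $K_0$ realize such an
isomorphism \cite[Prop.~25]{HL}. The birational applications in that paper
are conditional on its conjectures. The description of $\Stab(\bP^1)$ is
its main unconditional theorem, and it supplies the paths of stability
conditions that the program asks for on $\bP^1$.

This note gives a simpler proof of that theorem, which is
Theorem~\ref{T:main} below. The idea is to avoid proving injectivity or
surjectivity directly. By the Casorati--Weierstrass theorem, an entire
function is a polynomial as soon as a single disc has bounded preimage, and
we may put the disc wherever it is convenient. We put it where $\cO$ and
$\cO(1)$ are the only stable sheaves. Only one coordinate chart meets this
region, and the leading term of the map in that chart is enough to bound
the preimage.

We write $\bH$ for the open upper half plane. Square roots, $\Log$ and
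$\Arg$ take their principal values.

\subsection*{The Key Lemma}

The proof uses two standard facts about Bessel functions
\cite[10.25.2, 10.31.2, 10.32.9]{NIST}. First,
$I_0(x)=\sum_{m\ge0}(x/2)^{2m}/(m!)^2$, and $K_0(x)+\ln(x)I_0(x)$ extends
from $x>0$ to an even entire function. Second,
\begin{equation}\label{E:cosh}
K_0(x)=\int_0^\infty e^{-x\cosh u}\,du \qquad\text{for } x>0.
\end{equation}
Thus $I(\tau):=I_0(e^\tau)$ and $K(\tau):=K_0(e^\tau)$ are positive on
$\bR$, and they extend to entire functions of $\tau$ that satisfy
\begin{equation}\label{E:monodromy}
I(\tau-i\pi n)=I(\tau),\qquad
K(\tau-i\pi n)=K(\tau)+i\pi n\,I(\tau)\qquad\text{for } n\in\bZ.
\end{equation}

\begin{lem}\label{L:key}
On a neighborhood of the strip $S=\bR+i[0,\pi]$, the functions $K(\tau)$
and $K(\tau-i\pi)$ have no zeros, and $K(\tau-i\pi)/K(\tau)$ has a
holomorphic logarithm $f(\tau)$ such that:
\begin{enumerate}
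\item $0<\Im\bigl(f(\tau)-2e^\tau\bigr)<\pi$ for all $\tau\in S$; and
\item $f(\tau)-2e^\tau\to i\pi/2$ as $|e^\tau|\to\infty$ with $\tau\in S$
and $\Im(e^\tau)\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=e^\tau$ and $a(\tau)=e^xK(\tau)$. Substituting $s=x(\cosh u-1)$ in
\eqref{E:cosh} gives
\begin{equation}\label{E:laplace}
a(\tau)=\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{s}\,\sqrt{s+2x}}
\end{equation}
for real $\tau$, and hence for $|\Im\tau|<\pi$, where both sides are
holomorphic.

If $0<\Im\tau<\pi$, then $s+2x\in\bH$. The integrand then lies in the open
fourth quadrant, and so does $a(\tau)$. The conclusion also holds when
$\Im\tau=\pi$, because $a(t+i\pi)=e^{-e^t}(K(t)-i\pi I(t))$ for real $t$
by \eqref{E:monodromy}. Since $a$ is positive on $\bR$, we have
$a(\bar\tau)=\overline{a(\tau)}$. So for $\tau\in S$ the numbers $a(\tau)$
and $a(\tau-i\pi)$ are nonzero, and
\begin{equation}\label{E:quadrants}
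-\frac{\pi}{2}<\Arg a(\tau)\le0\le\Arg a(\tau-i\pi)<\frac{\pi}{2},
\end{equation}
where the two arguments are not both zero. Hence
\[
f(\tau):=2x+\Log a(\tau-i\pi)-\Log a(\tau)
\]
is a holomorphic logarithm of $K(\tau-i\pi)/K(\tau)$ near $S$, and it
satisfies (1).

Suppose now that $|\Im\tau|<\pi$ and $|\Im x|\ge1/2$. Then $|s+2x|\ge1$,
so $|2x/(s+2x)|\le1+s$ for $s\ge0$. By dominated convergence,
\[
\sqrt{2x}\;a(\tau)
=\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{s}\,\sqrt{1+s/(2x)}}
\longrightarrow\sqrt{\pi}\qquad\text{as }|x|\to\infty.
\]
In the situation of (2) this applies at both $\tau$ and $\tau-i\pi$. As
$\sqrt{-2x}=-i\sqrt{2x}$ for $x\in\bH$, we get
$a(\tau-i\pi)/a(\tau)\to i$. By (1), $f(\tau)-2x$ is the principal
logarithm of this ratio, which proves (2).
\end{proof}

\subsection*{Related work}

The theorem is Halpern-Leistner's. From \cite[\S3.1]{HL} we also take the
construction of the map one strip at a time, using the logarithm $f$, and
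the idea of viewing the result as an entire function. The proof there
continues by establishing injectivity. For this it proves a positivity
property of a product of Bessel functions, using asymptotic expansions and
the maximum principle. It then computes the images of the edges of a
strip, proves univalence on the strip by means of the Wronskian, and
compares the image with Okada's fundamental domain for
$\cO(1)\otimes(-)$. Our proof needs none of these four steps. From
\cite{Okada} we use only the atlas, and we recover the abstract
isomorphism with $\bC$ in a few lines from the uniformization theorem.

The integral \eqref{E:laplace} is classical, as is its use for asymptotics
\cite[\S7.3]{Watson}. The deduction of simple connectedness from the atlas
is due to Macr\`i \cite{Macri}. Haiden, Katzarkov and Kontsevich
parameterize the stability manifolds of all acyclic quivers of affine type
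$A$, including the Kronecker quiver, by quadratic differentials with
exponential singularities \cite[Thm.~6.2]{HKK}. Their result is more
general, and it rests on their correspondence between stability conditions
and flat surfaces. The $A_2$ quiver is treated in \cite{BQS}. For later
work that builds on Halpern-Leistner's treatment of $\bP^1$, see
\cite{KRZ,Raugas}.

\section{The projective line}

\subsection{The atlas}

A stability condition \cite{Br07} has a central charge $Z$ and assigns a
phase $\phi(E)\in\bR$ to each stable object $E$. An element
$z\in\bG_a=\bC$ acts by multiplying $Z$ by $e^z$ and adding $\Im(z)/\pi$
to all phases. The elements that fix $Z$ act as the even shifts. Let $M$
be the Riemann surface $\Stab(\bP^1)/\bG_a$. Let $X_k\subset M$ be the
locus where both $\cO(k-1)$ and $\cO(k)$ are stable, and define a function
on $X_k$ by
\[
\varphi_k=\ln\left|\frac{Z(\cO(k))}{Z(\cO(k-1))}\right|
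+i\pi\bigl(\phi(\cO(k))-\phi(\cO(k-1))\bigr).
\]

Our only input about the derived category is the following form of the
classification of its stability conditions, which is also the starting
point of \cite[\S3.1]{HL}. See
\cite[Thm.~1.2, Prop.~3.3, Prop.~4.1, Lem.~4.2]{Okada}, and
\cite[\S4]{Macri} for the formulation with stable exceptional pairs.
\begin{enumerate}[label=(\Alph*)]
\item The sets $X_k$, $k\in\bZ$, form an open cover of $M$, and each
$\varphi_k:X_k\to\bH$ is biholomorphic.
\item The set $G=\{\sigma\in X_k:\Im\varphi_k(\sigma)<\pi\}$ does not
depend on $k$, and $X_j\cap X_k=G$ whenever $j\ne k$.
\end{enumerate}
Here $G$ is the geometric chamber, where all line bundles are stable. On
$X_k\setminus G$ the only stable objects are the shifts of $\cO(k-1)$ and
$\cO(k)$.

The functor $\cO(1)\otimes(-)$ induces an automorphism $T$ of $M$. By the
definitions, $T(X_k)=X_{k+1}$ and $\varphi_{k+1}\circ T=\varphi_k$.

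\subsection{The Bessel parameterization}

For $\tau\in\bC$, consider the central charge
\[
Z_\tau(E)=\rank(E)\,K(\tau)+i\pi\deg(E)\,I(\tau).
\]
By \eqref{E:monodromy}, $Z_\tau(\cO(n))=K(\tau-i\pi n)$ for all $n$. If
$\tau$ lies in the strip $S_k:=\bR+i\pi[k-1,k]$, then
$x_k:=(-1)^{k-1}e^\tau$ has $\Im x_k\ge0$, and $Z_\tau$ is determined by
\[
Z_\tau(\cO_p)=i\pi I_0(x_k)\qquad\text{and}\qquad
Z_\tau(\cO(k-1))=K_0(x_k).
\]
Here $p$ is a point of degree one, and $K_0$ is continued from the
positive real axis through $\bH$. These are the central charges of
\cite[Prop.~25]{HL}.

\begin{thm}[Halpern-Leistner]\label{T:main}
Let $k\in\bZ$ and $\tau\in S_k$. Up to even shifts, exactly one stability
condition on $\bP^1$ has central charge $Z_\tau$, makes $\cO(k-1)$ and
$\cO(k)$ stable, and satisfies
\begin{equation}\label{E:branch}
0<\phi(\cO(k))-\phi(\cO(k-1))-\tfrac{2}{\pi}\Im x_k<1.
\end{equation}
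Let $\sB_k(\tau)$ be its class in $M$. The maps $\sB_k$ are the
restrictions of a biholomorphic map
\[
\sB:\bC\longrightarrow\Stab(\bP^1)/\bG_a,
\]
and $\sB(\tau+i\pi)=\cO(1)\otimes\sB(\tau)$ for all $\tau\in\bC$.
\end{thm}

\begin{rem}
The central charge determines each of the two phases only modulo $2$, and
adding $2\pi i$ to $\varphi_k$ keeps both line bundles stable. So
uniqueness requires a choice of branch, and \eqref{E:branch} records that
choice. In \cite{HL} it is made within the proof, by continuing the
principal logarithm from the edge of the strip. By Lemma~\ref{L:key}(1),
$f$ takes the principal value on $\bR$, so the map $\sB$ constructed below
is the same as the one in \cite{HL}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We construct $\sB$, identify its target with $\bC$, and show that it is a
polynomial of degree one.

\medskip
\noindent\textit{Constructing the maps $\sB_k$:}
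\medskip

Put $f_k(\tau)=f(\tau-i\pi(k-1))$. This is a holomorphic logarithm of
$Z_\tau(\cO(k))/Z_\tau(\cO(k-1))$ near $S_k$, and Lemma~\ref{L:key}(1)
gives
\begin{equation}\label{E:window}
0\le2\Im x_k<\Im f_k(\tau)<2\Im x_k+\pi\qquad\text{for }\tau\in S_k.
\end{equation}
So $\sB_k:=\varphi_k^{-1}\circ f_k$ is a holomorphic map from a
neighborhood of $S_k$ to $X_k$. The classes of $\cO(k-1)$ and $\cO(k)$
form a basis of the Grothendieck group, so the central charge of
$\sB_k(\tau)$ is $Z_\tau$ up to scale. A representative with central
charge exactly $Z_\tau$ is unique up to even shifts. Since $f_k(\tau)$ is
the only logarithm of the ratio that satisfies \eqref{E:window}, the first
assertion of the theorem follows from (A).

\medskip
\noindent\textit{Gluing:}
\medskip

On the edges of $S_k$ the number $x_k$ is real, so $\sB_k(\tau)\in G$ by
\eqref{E:window}. Near the line $S_k\cap S_{k+1}$, the maps $\sB_k$ and
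$\sB_{k+1}$ therefore both take values in the open set $G$. They have the
same central charge up to scale. This determines a point of $G$, because
$e^{\varphi_k}$ is injective on $G$. So the two maps agree near the line,
and we obtain a holomorphic map $\sB:\bC\to M$. The identity
$f_{k+1}(\tau+i\pi)=f_k(\tau)$ gives
\begin{equation}\label{E:equivariance}
\sB(\tau+i\pi)=T(\sB(\tau)).
\end{equation}
Note that $\sB$ is not constant, as $\Im f_k$ is unbounded by
\eqref{E:window}.

\medskip
\noindent\textit{The target is a plane:}
\medskip

The open sets $X_k$ are simply connected, and any two of them meet in the
connected set $G$. So $M$ is simply connected by van Kampen's theorem. It
is not compact, because no $X_k$ can be omitted from the cover. It is not
isomorphic to the disc, by Liouville's theorem applied to $\sB$. By the
uniformization theorem we may identify $M$ with $\bC$. Then $\sB$ is an
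entire function, and the automorphism $T$ has the form $w\mapsto cw+d$.

\medskip
\noindent\textit{The map $\sB$ is a polynomial of degree one:}
\medskip

Let $U\subset X_1$ be the disc $|\varphi_1-2\pi i|<1$, and suppose that
$\sB(\tau)\in U$. By (B), $U$ is disjoint from $X_k\supset\sB(S_k)$ for
every $k\ne1$. Hence $\tau\in S_1=S$ and $|f(\tau)-2\pi i|<1$.
Lemma~\ref{L:key}(1) gives
\[
2\Im(e^\tau)>\Im f(\tau)-\pi>1.
\]
In particular $|e^\tau|>1/2$. Since $f$ is bounded on $\sB^{-1}(U)$,
Lemma~\ref{L:key}(2) shows that $|e^\tau|$ is also bounded above there.
Thus $\sB^{-1}(U)$ is a bounded subset of $S$.

So $\sB$ omits the open set $U$ in a neighborhood of $\infty$. By the
Casorati--Weierstrass theorem, $\sB$ is a polynomial. Differentiating
\eqref{E:equivariance} gives $\sB'(\tau+i\pi)=c\,\sB'(\tau)$. The zeros of
the nonzero polynomial $\sB'$ thus form a finite set that is preserved by
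translation by $i\pi$, so there are none. Hence $\sB$ has degree one, and
it is biholomorphic.
\end{proof}

\section{Application: the paths of the noncommutative MMP}

Both $I$ and $K$ solve $y''=e^{2\tau}y$ \cite[10.25.1]{NIST}, which is the
scalar form of the quantum differential equation of $\bP^1$. The paths
used in \cite[\S3.1]{HL} are the images under $\sB$ of horizontal lines.
We finish by reading off their behavior from the Key Lemma. Part (1) below
is the estimate from which \cite{HL} obtains the semiorthogonal
decomposition $\langle\cO(k-1),\cO(k)\rangle$. The wall crossing in part
(2) is also studied in \cite{Raugas}.

\begin{cor}
Let $\tau_0$ be an interior point of $S_k$. Put
$\kappa=(-1)^{k-1}e^{\tau_0}\in\bH$, and $\sigma_t=\sB(\tau_0+\ln t)$ for
$t>0$. Then:
\begin{enumerate}
\item $\varphi_k(\sigma_t)=2\kappa t+i\pi/2+o(1)$ as $t\to\infty$; and
\item there is a time $t_*$ with $0<t_*<\pi/(2\Im\kappa)$ such that
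$\sigma_t\in G$ if and only if $t<t_*$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{E:equivariance} we may take $k=1$, and then (1) is
Lemma~\ref{L:key}(2). As $\Re\tau\to-\infty$ in $S$, the series for $I_0$
and $K_0$ give $I\to1$, $I'=O(|e^{2\tau}|)$, $K=-\tau+O(1)$ and
$K'\to-1$. So the constant Wronskian $KI'-K'I$ equals $1$, and
differentiating $e^f=1+i\pi I/K$ gives
\[
f'(\tau)=\frac{i\pi}{K(\tau)K(\tau-i\pi)}
=\frac{i\pi}{a(\tau)\,a(\tau-i\pi)}.
\]
The denominator has positive real part by \eqref{E:quadrants}. Hence
$\Im f'>0$ on $S$, and $\Im\varphi_1(\sigma_t)$ is strictly increasing in
$t$. It tends to $0$ as $t\to0$, because then $e^f\to1$ and $e^\tau\to0$,
while $f-2e^\tau$ is a principal logarithm. It exceeds $2t\,\Im\kappa$ by
Lemma~\ref{L:key}(1). It therefore takes the value $\pi$ exactly once, at
a time $t_*<\pi/(2\Im\kappa)$.
\end{proof}

\end{document}
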